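\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathsf d}
\newcommand{\TT}{\mathsf T}
\newcommand{\ee}{\mathrm e}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\Err}{\mathrm{Err}}

\title{From Brane-World charges to local positivity of the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We first describe the local density of the energy that the bulk contributes to a Randall--Sundrum Brane-World. We then bound its weighted averages from below, for every complete spin bulk slice with scalar curvature at least $-12/\ell^2$ and mean convex boundary. No symmetry or asymptotic condition is imposed. The bound is of order $\ell^2\log(1/\ell)$, and its coefficient, the holographic Weyl anomaly, is optimal. This gravitational energy is therefore {\it locally positive} at distances large compared with the anti-de Sitter radius $\ell$. In particular, macroscopic negative tidal charges admit no such bulk.
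\end{abstract}

\section{Introduction}

In the Randall--Sundrum scenario \cite{RS}, our universe bounds a five-dimensional spacetime with anti-de Sitter radius $\ell$. The Einstein tensor of the brane then has two sources \cite{SMS}: the matter, and a projection of the bulk Weyl tensor. The second carries the gravitational energy of the bulk. The brane equations do not fix its sign, and negative values occur in explicit solutions \cite{Vo,DMPR}.

Silva \cite{Si} argued that this scenario makes gravitational energy local. From the Lanczos--Israel conditions he obtained a charge which is the integral of a covariant density over the brane. Its positivity was left as an additional energy condition. Later work on dynamical boundaries showed that the charges of tangent diffeomorphisms vanish \cite{CM} or depend on a corner term \cite{OS}. We therefore use a different local density, that of Brown and York with its counterterms \cite{BY,BK}. On a brane it measures the Weyl source above, and we ask whether its sign is controlled.

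The existing spinorial results do not decide this. The positivity theorems of \cite{CS,CW} concern total charges at conformal infinity, and require a twistor spinor there. For a finite boundary there are bounds on the minimum and on the integral of the mean curvature \cite{HMR,Ba,FHH}, with a sharp form due to Chow \cite{Ch}. These are global too. Moreover, unless the brane slice has a twistor spinor, they leave an error of the same order as the energy in question, which survives as $\ell\to0$.

We prove a {\it local} bound, valid for any geometry of the brane, whose error vanishes as $\ell\to0$ at the optimal rate and with the optimal constant. Section \ref{s2} states it. In section \ref{s3} we construct a twisted Nester superpotential, and in section \ref{s4} we integrate it. Section \ref{s5} gives the examples which saturate the bound, and two applications.

\section{Local energy associated with a Brane-World}\label{s2}

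Consider a $\mathbb Z_2$-symmetric brane with tension $3/(4\pi G_5\ell)$ and matter tensor $T_{\mu\nu}$, and put $G=G_5/\ell$. A spacelike slice of the brane has metric $h$, unit normal $t^\mu$, expansion $\theta$ and shear $\sigma$. Let $\rho=T_{\mu\nu}t^\mu t^\nu$. By the junction condition, the mean curvature of the slice along the outward normal of the brane is
\[
H_0=3/\ell+4\pi G\ell\rho .
\]
The subtracted Brown--York energy density of the two sides is then
\begin{equation}\label{eps}
\varepsilon=\frac{1}{4\pi G_5}\Big(\frac3\ell-H_0+\frac\ell2G_{\mu\nu}t^\mu t^\nu\Big)
=\frac{G_{\mu\nu}t^\mu t^\nu}{8\pi G}-\rho ,
\end{equation}
where $G_{\mu\nu}$ is the Einstein tensor of the brane. For a vacuum bulk, this is the Weyl density of \cite{SMS} up to terms quadratic in $T_{\mu\nu}$.

We call a four-dimensional bulk slice $(\Sigma,g)$ {\it admissible} if:

$\bullet$ it is spin, and complete as a metric space with its boundary included;

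$\bullet$ its scalar curvature satisfies $R\geq-12/\ell^2$;

$\bullet$ its boundary has outward mean curvature $H\geq0$.

\noindent By the Hamiltonian constraint, the second condition holds on any maximal slice when the bulk matter has nonnegative energy density. The third allows minimal horizons and other positive tension branes. The existence of such a slice is our only assumption on the bulk.

Let $(\bar U,h)$ be a compact Riemannian three-manifold, possibly with boundary, with interior $U$. Lengths are measured in a unit fixed by $U$. Take a smooth $\zeta\geq0$ with compact support in $U$, and set
\[
f=\zeta^6,\qquad E=\big(\Ric_h+f^{-1}\nabla^2f\big)^{\tf},
\]
where $\tf$ denotes the trace-free part. The function $f|E|^2$ is smooth.

\begin{theorem}\label{main}
Given $(\bar U,h)$, $\zeta$ and $\mu_0>0$, there are constants $C,\ell_0>0$ with the following property. Let $\ell\leq\ell_0$, and let $\Sigma$ be an admissible slice whose boundary contains $(\bar U,h)$. Suppose that $H\geq3/\ell+\ell\mu$ on $U$, with $\mu$ continuous and $|\mu|\leq\mu_0$. Then
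\begin{equation}\label{bound}
\int_U f\Big(\frac14R_h-\mu\Big)\geq-\frac{\ell^2}{8}\log\frac1\ell\int_Uf|E|^2-C\ell^2 .
\end{equation}
The constants are uniform when $h$ ranges over a $C^\infty$-compact set. The coefficient of $\ell^2\log(1/\ell)$ cannot be improved, for any oriented $(\bar U,h)$ and any $\zeta$.
\end{theorem}

Suppose that $\Sigma$ meets the brane at a boost angle $w$. For small $\ell$,
\[
H=H_0\cosh w+\theta\sinh w\geq\sqrt{H_0^2-\theta^2},
\]
so we may take $\mu=4\pi G\rho-\theta^2/6+O(\ell^2)$. The Gauss equation is $2G_{\mu\nu}t^\mu t^\nu=R_h+\frac23\theta^2-|\sigma|^2$. Hence (\ref{bound}) becomes
\begin{equation}\label{phys}
\boxed{\ \int_Uf\Big(\varepsilon+\frac{|\sigma|^2}{16\pi G}\Big)\geq
-\frac{\ell^2}{32\pi G}\log\frac1\ell\int_Uf|E|^2-\frac{C\ell^2}{G}\ }
\end{equation}
where $C$ now depends also on bounds for $G\rho$ and $\theta$ on $U$. Three features should be noted.

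$\bullet$ The right side depends only on the brane data in $U$. The bulk may contain black holes, strong waves or nontrivial topology.

$\bullet$ The integral $\int f|E|^2$ is the integral of $|\Ric|^2-\frac13R^2$, per unit time, for the metric $-dt^2+f^{-2}h$. This is the holographic Weyl anomaly \cite{HS}. The absence of a bound without the logarithm parallels the failure of spatial quantum energy inequalities in four dimensions \cite{FHR}.

$\bullet$ For a closed brane and constant $H=3/\ell+\ell\mu$, Theorem 1.1 of \cite{Ch} gives, as $\ell\to0$, the bound $\int(\frac14R_h-\mu)\geq-\int|\mathcal T\varphi|^2$. Here $\mathcal T\varphi$ is the twistor derivative of a unit spinor. Theorem \ref{main} replaces this $\ell$-independent error by $O(\ell^2\log(1/\ell))$ and allows localized weights.

\section{Twisting the Nester superpotential}\label{s3}

The proof has four steps:

i) We couple the argument of Witten and Nester \cite{Wi,Ne,GHHP} to an auxiliary connection. As in the topological twist \cite{Wi2}, it cancels a spin connection on the brane.

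ii) We solve the twisted problem on a model bulk built from the brane data.

iii) We carry the model fields over to the unknown bulk, using the values of several Witten spinors as coordinates.

iv) We integrate the resulting divergence inequality.

\smallskip
Rescale so that the anti-de Sitter radius is one, and put $L=1/\ell$. Until section \ref{s5}, $h$ denotes the rescaled metric. Thus $U$ has volume $O(L^3)$, $|d\zeta|=O(1/L)$, and $H\geq3+L^{-2}\mu$. We must prove
\begin{equation}\label{goal}
\int_Uf\Big(\frac14R_h-L^{-2}\mu\Big)\geq-\frac18\log L\int_Uf|E|^2-CL^{-1}.
\end{equation}
The symbols $C$ and $O$ depend only on $\mu_0$ and on finitely many derivatives of the unscaled data. The symbols $C'$ and $O'$ may also depend on a small number $s_0$, which is fixed before $L$ is taken large. We fix a smooth nonincreasing cutoff $\kappa$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

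\subsection{The twisted identity}

The spinor bundle $\mathbb S$ has fibre $\mathbb H^2$, with its real inner product. For $v\in\mathbb R^4=\mathbb H$ put $\gamma(v)=\left(\begin{smallmatrix}0&v\\ \bar v&0\end{smallmatrix}\right)$, and let $\gamma_5=\mathrm{diag}(1,-1)$. The $\gamma_i$ are symmetric and satisfy $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. Their antisymmetrized products are $\gamma_{ij}$ and $\gamma_{ijk}$. Put
\[
\hat\nabla_i=\nabla_i-\tfrac12\gamma_i,\qquad \hat D=\gamma_i\hat\nabla_i .
\]

We work with $K$-tuples of spinors $\Phi\in\mathbb S^K$. A {\it twist} is a one-form $A$ which acts on each member of the tuple by right multiplication with an imaginary quaternion. It is skew and commutes with the $\gamma_i$. If $F$ is its curvature, define
\[
\beta_i=(\hat\nabla_i+A_i)\Phi,\qquad P_k=\tfrac14\gamma_{ijk}F_{ij}\Phi,\qquad
Y_i=\langle\Phi,P_i-\gamma_{ij}\beta_j\rangle .
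\]
Write $\gamma\cdot\beta=\gamma_i\beta_i$ and $Q(\beta)=|\beta|^2-|\gamma\cdot\beta|^2=-\langle\beta_i,\gamma_{ij}\beta_j\rangle$. For every $\Phi$ and $A$,
\begin{equation}\label{id}
\Div Y=Q(\beta)+2\langle P,\beta\rangle+\tfrac14(R+12)|\Phi|^2 .
\end{equation}
Indeed, the twisted Lichnerowicz formula gives
\[
-\nabla_i\langle\Phi,\gamma_{ij}\beta_j\rangle=Q(\beta)+\tfrac14(R+12)|\Phi|^2-\tfrac12\langle\Phi,\gamma_{ij}F_{ij}\Phi\rangle .
\]
The Bianchi identity and $\gamma_{ijk}\gamma_k=2\gamma_{ij}$ give
\[
\nabla_k\langle\Phi,P_k\rangle=2\langle P,\beta\rangle+\tfrac12\langle\Phi,\gamma_{ij}F_{ij}\Phi\rangle ,
\]
and (\ref{id}) is the sum.

Let $\nu$ be the outward normal of the boundary. Indices $a,b,c$ are tangential, and $D_a=\nabla_a-\frac12\gamma(\nabla_a\nu)\gamma_\nu$ is the intrinsic spin connection. Then $Y\cdot\nu=\langle\Phi,\mathcal M\Phi\rangle$, where
\begin{equation}\label{bdy}
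\mathcal M=\mathcal D+\tfrac32\gamma_\nu-\tfrac12H+\tfrac14\gamma_{ab}\gamma_\nu F_{ab},\qquad
\mathcal D=-\gamma_\nu\gamma_a(D_a+A_a).
\end{equation}
Both operators are formally symmetric.

\subsection{The model bulk}

The bundle $\ker(\gamma_\nu-1)\subset\mathbb S$ has real rank four over the three-manifold $\bar U$, so it has a unit section $\phi_1$. Choose maps $\mathsf q_1,\dots,\mathsf q_K$ from $\bar U$ to the unit quaternions, with $\mathsf q_1=\mathsf q_2=1$, which together embed $\bar U$. Put $\phi=(\phi_1\mathsf q_n)_{n\leq K}$. There are finitely many spin structures on $\bar U$, so these choices can be made independently of $\Sigma$ and $L$.

On $\{\zeta>0\}$ let $\bar h=f^{-2}h$. Its trace-free Ricci tensor is $E$. Its spin connection is
\begin{equation}\label{conf}
\bar D_X=D_X-\tfrac12\gamma_{ab}X_a\partial_b\log f ,
\end{equation}
with components in an $h$-orthonormal frame. Define a twist $\mathring A$ by $(\bar D+\mathring A)\phi=0$.

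The model is $\{\zeta>0\}\times\{N>0\}$, with metric $dN^2/N^2+N^2\bar h$ and unit vector $e_0=N\partial_N$. With $\bar D_a$ taken along an $\bar h$-orthonormal frame,
\begin{equation}\label{modnab}
\hat\nabla_0=N\partial_N-\tfrac12\gamma_0,\qquad \hat\nabla_a=N^{-1}\bar D_a-\tfrac12\gamma_a(1-\gamma_0).
\end{equation}
Hence $\mathring\Phi=N^{1/2}\phi$ satisfies $(\hat\nabla+\mathring A)\mathring\Phi=0$.

The curvature $\mathring F$ acts on $\phi$ as minus the spin curvature $\bar{\mathcal R}$ of $\bar h$. We have $\gamma_{ab}\bar{\mathcal R}_{ab}=-\frac12\bar R$ and $\gamma_{abc}\bar{\mathcal R}_{ab}=\bar G_{cb}\gamma_b$, with $\bar G$ the Einstein tensor of $\bar h$. Therefore
\[
\mathring P_0=\frac{\bar R}{8N^2}\mathring\Phi,\qquad \mathring P_a=-\frac{\bar G_{ab}}{4N^2}\gamma_b\mathring\Phi .
\]
This can be written $\mathring P_i=\gamma_{ij}\mathring b_j$, with
\begin{equation}\label{bring}
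\mathring b_0=-\frac{\bar R}{24N^2}\gamma_0\mathring\Phi,\qquad
\mathring b_a=\frac1{N^2}\Big(\frac14\bar R^{\tf}_{ab}+\frac{\bar R}{24}\delta_{ab}\Big)\gamma_b\mathring\Phi .
\end{equation}
Since $\gamma\cdot\mathring b=\bar R\mathring\Phi/12N^2$, the terms in $\bar R^2$ cancel in $Q(\mathring b)$:
\begin{equation}\label{anom}
Q(\mathring b)=\frac K{16}N^{-3}f^4|E|^2 .
\end{equation}
This is the origin of the anomaly in (\ref{bound}).

The expansion parameter is
\[
s=\frac{\zeta^4}{LN}.
\]
We take components in the spin frame in which $\phi_1$ is constant. A model field has {\it order} $j$ if its components are $(\zeta s)^j$ times smooth $L$-independent functions on $\bar U$, with an extra factor $N^{1/2}$ for spinors. By (\ref{conf}) and $f=\zeta^6$, the operator $N^{-1}\bar D$ raises the order by one. So $\mathring A$ has order one, and $\mathring F$ and $\mathring b$ have order two.

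On spinors of order $j$, (\ref{modnab}) gives $\hat D=I_j+N^{-1}\gamma_a\bar D_a$. Here $I_j=-j$ on $\{\gamma_0=1\}$ and $I_j=j-4$ on $\{\gamma_0=-1\}$. Define
\[
\eta_1=-I_1^{-1}N^{-1}\gamma_a\bar D_a\mathring\Phi,\qquad
\eta_2=-I_2^{-1}\big(N^{-1}\gamma_a\bar D_a\eta_1+\gamma\cdot\mathring b\big).
\]
These have orders one and two, and
\begin{equation}\label{formal}
\hat D(\mathring\Phi+\eta_1+\eta_2)=-\gamma\cdot\mathring b+(\text{order three}).
\end{equation}

\subsection{From the model to the bulk}

In the fibre $(\mathbb H^2)^K$ consider the $\mathrm{Spin}(4)$-invariant cone
\[
\mathcal C=\{(\psi\,\mathsf q_n(y))_{n\leq K}:\ y\in\bar U,\ \langle\psi,\gamma_5\psi\rangle=0\}.
\]
The group $\mathrm{Spin}(4)$ acts simply transitively on the unit spinors with $\langle\psi,\gamma_5\psi\rangle=0$. So taking the components of $\mathring\Phi$ identifies the spin frame bundle of the model with the part of $\mathcal C\setminus0$ over $\{\zeta>0\}$, with $N=|\psi|^2$. Every model field $\TT$ thus becomes an equivariant function on $\mathcal C$.

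Let $\dd(\Phi)$ be the distance from $\Phi$ to $\mathcal C$. Fix $d_0$ so small that the region $\dd\leq2d_0|\Phi|$, $\Phi\neq0$, has two properties:

$\bullet$ the nearest point $\Pi\Phi\in\mathcal C$ is unique, and is smooth in $\Phi$ when it lies over $U$;

$\bullet$ the first two members of $\Phi$ are never orthogonal. This is possible because they are equal on $\mathcal C$.

\noindent In this region $\zeta$, $s$ and $N$ are evaluated at $\Pi\Phi$, and $N$ is comparable to $|\Phi|^2$.

For model fields which vanish at $\zeta=0$ and for $s\geq4s_0$, put
\[
\TT^\sharp(\Phi)=\kappa\big(\dd/d_0|\Phi|\big)\,\TT(\Pi\Phi),\qquad
\|\TT\|=|\TT|+|N\partial_N\TT|+|\partial_y\TT| .
\]
Here $y$ are fixed $L$-independent coordinates, and $\TT^\sharp$ is zero outside the region. Then $|d\TT^\sharp|\leq C\|\TT\|/|\Phi|$. By equivariance, a section $\Phi$ over any spin four-manifold turns $\TT^\sharp$ into a field on that manifold.

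With $\kappa_1=\kappa(s/s_0)$ and $\kappa_2=\kappa(s/2s_0)$, define
\[
A=(\kappa_1\mathring A)^\sharp,\quad b=(\kappa_1\mathring b)^\sharp,\quad
\eta=\big(\kappa_1(\eta_1+\eta_2)\big)^\sharp,\quad
\varpi=\big(\kappa_2\,\zeta s^2N^{1/2}/s_0\big)^\sharp .
\]
A field of order $j\geq1$ multiplied by $\kappa_1$ has $\|\TT\|\leq Cs^j$, times $N^{1/2}$ for spinors. Consequently
\begin{equation}\label{lip}
A\Phi,\ \ |\Phi|A,\ \ b,\ \ \eta,\ \ \varpi\quad\text{are $Cs_0$-Lipschitz functions of }\Phi .
\end{equation}

From now on $\beta$, $P$ and $Y$ are built with this twist $A=A(\Phi)$. Put
\[
\alpha=\beta-b,\qquad m=|\alpha|+\dd,\qquad \tau=\zeta s^3/s_0^2,\qquad\Theta=\zeta^2s^5N/s_0^3 .
\]
For $s\leq4s_0$ and $\dd\leq2d_0|\Phi|$ we have $|b|\leq C\zeta^2s^2N^{1/2}$, and so
\begin{equation}\label{elem}
\tau^2N+\tau N^{1/2}|b|\leq C\Theta,\qquad s|b|\leq Cs_0\tau N^{1/2},\qquad
\kappa_2\Theta\leq(\kappa_2\Theta)^\sharp+Cs_0^2\dd^2 .
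\end{equation}
The last inequality holds because $\dd\geq d_0|\Phi|$ wherever the cutoff in $\dd$ differs from one.

The next three lemmas hold for {\it any} smooth section $\Phi$, away from its zeros.

\begin{lemma}\label{chain}
$|\nabla\TT^\sharp-(\nabla\TT)^\sharp|\leq C\|\TT\|\big(\tau+(|\beta|+\dd)/|\Phi|\big)$.
\end{lemma}

\begin{proof}
By equivariance,
\[
\nabla_i\TT^\sharp=d\TT^\sharp_\Phi\big(\beta_i+\tfrac12\gamma_i\Phi-A_i\Phi\big).
\]
The same rule on the model gives $\nabla_i\TT=d\TT^\sharp_{\Pi\Phi}\big(\frac12\gamma_i\Pi\Phi-\mathring A_i\Pi\Phi\big)$.

Suppose $\dd\leq d_0|\Phi|$. The two differentials differ by $O(\|\TT\|\dd/|\Phi|^2)$, because $|d\Pi_\Phi-d\Pi_{\Pi\Phi}|\leq C\dd/|\Phi|$. Their arguments differ by $O(|\beta|+\dd+\tau|\Phi|)$, because $(1-\kappa_1)\mathring A=O(\tau)$. If instead $\dd\geq d_0|\Phi|$, each of the two terms obeys the bound separately.
\end{proof}

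\begin{lemma}\label{rem}
We have $P_i=\gamma_{ij}b_j+\mathcal R_i$ and $\hat D(\Phi+\eta)=\gamma\cdot\alpha+\mathcal R$. The remainders vanish unless $\dd\leq2d_0|\Phi|$ and $s\leq2s_0$, and there
\[
|\mathcal R_i|+|\mathcal R|\leq C(s\,m+\tau N^{1/2}).
\]
\end{lemma}

\begin{proof}
Lemma \ref{chain}, applied to $\kappa_1\mathring A$, gives
\[
F=(\kappa_1\mathring F)^\sharp+O\big(\tau+s(|\beta|+\dd)/|\Phi|\big).
\]
Indeed, the terms containing $d\kappa_1$ or $\kappa_1(1-\kappa_1)$ are $O(\zeta s)$ and are supported in $s\geq s_0$, so they are $O(\tau)$. Replacing $\Phi$ by $\Pi\Phi$ in $P$ costs $O(s\,\dd)$. This proves the first formula, since $s|\beta|\leq s|\alpha|+C\tau N^{1/2}$ by (\ref{elem}).

Next, $\hat D\Phi=\gamma\cdot\beta-\gamma\cdot A\Phi$, while $\hat D\mathring\Phi=-\gamma\cdot\mathring A\mathring\Phi$. Lemma \ref{chain} applied to $\eta$ gives, with the same errors,
\[
\hat D(\Phi+\eta)=\gamma\cdot\beta+\big(\kappa_1\hat D(\mathring\Phi+\eta_1+\eta_2)\big)^\sharp+\dots
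\]
Now use (\ref{formal}) and $(\zeta s)^3\leq C\tau$.
\end{proof}

The distance to the cone is controlled by an inequality of Hardy type.

\begin{lemma}\label{hardy}
The vector $V_i=\dd^2\langle\Phi,\gamma_i\Phi\rangle/|\Phi|^2$ satisfies $\Div V\geq\dd^2-C|\alpha|^2$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\Phi_*$ be a nearest point of $\mathcal C$. Every $\gamma(v)\Phi_*$ is tangent to $\mathcal C$, since $\langle\gamma_5\psi,\gamma(v)\psi\rangle=0$. By (\ref{bring}), $b_i$ is tangent too. So is $A_i\Phi_*$, because $\mathring A_i\mathring\Phi=\frac12\gamma_i\mathring\Phi-\nabla_i\mathring\Phi$ and $\mathring\Phi$ takes values in $\mathcal C$. All these vectors are orthogonal to $\Phi-\Phi_*$, and $A_i$ is skew. Hence
\[
\dd\,\nabla_i\dd=\langle\Phi-\Phi_*,\ \alpha_i+\tfrac12\gamma_i(\Phi-\Phi_*)\rangle ,
\]
which gives $|\nabla\dd|\leq|\alpha|+\frac12\dd$.

For $X_i=\langle\Phi,\gamma_i\Phi\rangle$ we have
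\[
|X|\leq|\Phi|^2,\qquad \Div X=4|\Phi|^2+2\langle\Phi,\gamma\cdot\beta\rangle,\qquad
\nabla_i|\Phi|^2=X_i+2\langle\Phi,\beta_i\rangle .
\]
So $\Div(X/|\Phi|^2)\geq3-C|\beta|/|\Phi|$. Since $\dd\leq|\Phi|$ and $|b|\leq Cs_0|\Phi|$, we obtain $\Div V\geq(2-Cs_0)\dd^2-C\dd|\alpha|$. The claim follows for small $s_0$.
\end{proof}

\subsection{The divergence inequality}

Suppose now that $\hat D(\Phi+\eta)=0$. Completing the square in (\ref{id}) with Lemma \ref{rem} gives
\[
\Div Y-\tfrac14(R+12)|\Phi|^2=|\alpha|^2-|\mathcal R|^2-Q(b)+2\langle\mathcal R_i,\alpha_i+b_i\rangle .
\]
By (\ref{elem}) and $Q(\mathring b)\geq0$, there is a constant $C_1$, independent of $s_0$, such that
\begin{equation}\label{divY}
\Div Y\geq\tfrac12|\alpha|^2-Cs_0m^2-\mathcal S+\tfrac14(R+12)|\Phi|^2,\qquad
\mathcal S=\big(\kappa_2(Q(\mathring b)+C_1\Theta)\big)^\sharp .
\end{equation}

We cancel $\mathcal S$ by a further divergence. On the model take $Z=v\,e_0$, with
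\begin{equation}\label{vdef}
v=\frac1{N^3}\left[\frac K{16}f^4|E|^2\int_s^\infty\kappa\Big(\frac t{2s_0}\Big)\frac{dt}t
+(C_1+1)\frac{\zeta^{18}}{L^4s_0^3}\int_s^\infty\kappa\Big(\frac t{2s_0}\Big)dt\right].
\end{equation}
Then $\Div Z=N^{-2}\partial_N(N^3v)=\kappa_2\big(Q(\mathring b)+(C_1+1)\Theta\big)$.

As $\kappa$ is nonincreasing, the two integrals in (\ref{vdef}) are at most $\kappa_2\log(4s_0/s)$ and $4s_0\kappa_2$. Also $N^{-3}f^4|E|^2$ is $(\zeta s)^4N$ times a smooth function. It follows that
\begin{equation}\label{Znorm}
\|Z\|\leq Cs_0\kappa_2\tau N .
\end{equation}
By Lemma \ref{chain} and (\ref{elem}), the difference between $\Div Z^\sharp$ and $(\Div Z)^\sharp$ is at most $Cs_0\big(m^2+(\kappa_2\Theta)^\sharp\big)$. So $\Div Z^\sharp\geq\mathcal S-Cs_0m^2$ for small $s_0$.

Fix $c\in(0,\frac14]$ such that $c$ times the constant of Lemma \ref{hardy} is at most $\frac18$. For small $s_0$, the terms $Cs_0m^2$ are absorbed by $c\,\dd^2+\frac18|\alpha|^2$. We conclude that
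\begin{align}
\Div(Z^\sharp+cV)&\geq-\tfrac14|\alpha|^2&&\text{for every }\Phi,\label{any}\\
\Div(Y+Z^\sharp+cV)&\geq\tfrac14|\alpha|^2+\tfrac14(R+12)|\Phi|^2&&\text{where }\hat D(\Phi+\eta)=0.\label{key}
\end{align}

\section{Integration up to the brane}\label{s4}

The flux of $Y$ contains tangential derivatives of $A(\Phi)$, which we do not control. We therefore attach a collar to the brane, in which the twist is changed to an explicit one.

\subsection{The collar}

We smooth the junction in the manner of Miao \cite{Mi}. Extend $g$ slightly beyond $\bar U$, and write it in Gaussian coordinates as $dr^2+\ee^{2r}h+\mathsf k_r$. Then $\mathsf k_0=0$ and $\mathrm{tr}_h\partial_r\mathsf k_r|_{r=0}=2(H-3)$. For small $\delta$ put $p(r)=\int_0^r\kappa(t/\delta)\,dt$, and on $0\leq r\leq1$ use the metric
\[
dr^2+\ee^{2r}h+\kappa(8r)\,\mathsf k_{p(r)} .
\]
It joins $g$ smoothly, and equals $dr^2+\ee^{2r}h$ for $r\geq\frac14$.

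Write $O_\Sigma$ for bounds which may depend on everything except $\delta$. The level sets of $r$ have mean curvature $3+(H-3)p'+O_\Sigma(\delta)$. The scalar curvature is
\begin{equation}\label{Rcol}
R+12=\ee^{-2r}R_h+2(H-3)|p''|+O_\Sigma(\delta+\mathbf 1_{r\leq2\delta}),\qquad\int|p''|\,dr=1 .
\end{equation}
The number $\delta$ is chosen last. Thus the $O_\Sigma$ terms are as small as we wish, those in (\ref{Rcol}) after integration in $r$.

Choose an $L$-independent $\chi\in C_c^\infty(U;[0,1])$, equal to one near $\operatorname{supp}\zeta$, and let
\[
\Sigma'=\Sigma\cup\{0\leq r\leq\chi(y)\}.
\]
This is a complete spin manifold with smooth boundary. Over $U$ its boundary has mean curvature at least $3-CL^{-2}\geq2$. To see this, note that $|d\chi|^2+|\nabla^2\chi|=O(L^{-2})$, which suffices where $\chi\geq2\delta$. Where $\chi\leq2\delta$ we have $|d\chi|^2\leq C\chi\leq2C\delta$, so the second fundamental form of the level sets enters, apart from its trace, only in terms which vanish with $\delta$.

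Transport frames and spinors radially from $r=1$. With $u=\zeta^3$, and $\partial_a$ along an $h$-orthonormal frame, define in the collar
\[
\Phi_c=\ee^{r/2}\big(u+\ee^{-r}\partial_au\,\gamma_a\big)\phi,\qquad A_c=\big(1-\kappa(L\zeta^2)\big)\mathring A .
\]
Here $\mathring A$ is pulled back from $U$, and $|\mathring A|=O(1/L\zeta)$. Since $\gamma_r\phi=\phi$, the spinor $\Phi_c$ is a multiple of a rotation of $\phi$ through an angle $O(1/L\zeta)$. So it lies in $\mathcal C$ over $y$, with $N=\ee^r(f+\ee^{-2r}|du|^2)$.

We have $\hat\nabla_r\Phi_c=0$ and, if $F_c$ is the curvature of $A_c$,
\begin{gather}
|A_c|^2+|F_c|=O(L^{-1}),\qquad
|\Phi_c||F_c|+|\Phi_c||A(\Phi_c)-A_c|+\varpi(\Phi_c)=O'(L^{-2}),\label{col1}\\
(\hat\nabla+A_c)\Phi_c=O(L^{-2})\qquad\text{for }r\geq\tfrac14 .\label{col2}
\end{gather}
These are checked as follows.

$\bullet$ The bounds on $A_c$ and $F_c$ follow from $|F_c|=O((L\zeta)^{-2})$ and $L\zeta^2\geq1$ on their support. The bound on $\varpi$ follows from $N\geq\zeta^6$.

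$\bullet$ Where $L\zeta^2\geq\max(2,1/s_0)$, all cutoffs are inactive. There $A(\Phi_c)$ differs from $A_c$ by the rotation and the change of $N$, that is by $O((L\zeta)^{-2})$, while $|\Phi_c|=O(\zeta^3)$.

$\bullet$ Where $L\zeta^2\geq2$, equation (\ref{conf}) gives
\begin{equation}\label{twistor}
(D_a+A_{c,a})\Phi_+=\gamma_a\Phi_- ,
\end{equation}
with $\Phi_\pm$ the $\gamma_r=\pm1$ parts of $\Phi_c$. So $(\hat\nabla_a+A_{c,a})\Phi_c=(D_a+A_{c,a})\Phi_-=O(L^{-2})$.

$\bullet$ In the remaining regions, each term is separately $O(\zeta^2/L+L^{-2})$, and $L\zeta^2$ is bounded.

\subsection{The Witten spinors}

On $\partial\Sigma'$ define an operator $\Gamma$ on tuples by $\psi_n\mapsto\pm\gamma_5\gamma_\nu\psi_n\mathbf i$, with the minus sign for $n=2$ only. It is a symmetric involution, parallel for $D$, which anticommutes with $\gamma_\nu$ and with $\gamma_\nu\gamma_a$. Thus $\Gamma\Psi=\Psi$ is a chirality boundary condition \cite{GHHP}. Such a condition is local, elliptic and self-adjoint for the Dirac operator. Weak solutions with smooth source are therefore smooth up to the boundary and satisfy it \cite{BB}.

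If $\Gamma\Phi=\Phi$, the first two members of $\Phi$ lie in opposite eigenspaces and are orthogonal. By the choice of $d_0$, {\it all the $\sharp$-fields vanish at such a $\Phi$}. This is how the unknown part of the boundary is removed from the problem.

Take a smooth function $0\leq\lambda\leq1$, supported in $\{\chi=1,\ r\geq\frac12\}$ and equal to one near $\operatorname{supp}\zeta\times\{1\}$, with $|d\lambda|\leq C$. We seek
\[
\Psi=\lambda\big(\Phi_c+\eta(\Phi_c)\big)+\Psi',\qquad \hat D\Psi=0,\qquad\Gamma\Psi'=\Psi'\ \text{ on }\partial\Sigma' .
\]
For compactly supported $\varphi$ with $\Gamma\varphi=\varphi$ on the boundary, $\int\langle\varphi,\gamma_i\nabla_i\varphi\rangle=0$. Hence $\|\hat D^*\varphi\|_{L^2}\geq2\|\varphi\|_{L^2}$, where $\hat D^*=-\gamma_i\nabla_i-2$. The Riesz theorem gives a weak solution $\Psi'\in L^2$, which is smooth.

We also have $\nabla\Psi\in L^2$. Indeed, outside a compact set $R+12\geq0$, and the untwisted flux (\ref{bdy}) equals $-\frac12H|\Psi|^2\leq0$. So it suffices to multiply (\ref{id}), with $A=0$, by the squares of cutoffs with bounded gradient which exhaust $\Sigma'$.

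Now define $\Phi$ by
\begin{equation}\label{defPhi}
\Psi=\Phi+(1-\lambda)\eta(\Phi)+\lambda\eta(\Phi_c).
\end{equation}
By (\ref{lip}) this is a contraction in each fibre. The unique solution is locally Lipschitz, smooth where it is nonzero, and in $H^1$.

Put $\xi=\Phi-\Phi_c$, with $\Phi_c=0$ outside the collar. On the boundary,
\[
\xi=\Psi',\qquad\Gamma\xi=\xi .
\]
This is immediate where $\lambda=1$. Elsewhere on the boundary $\Phi_c=0$ and $\Gamma\Psi=\Psi$, so $\eta(\Psi)=0$ and $\Phi=\Psi$.

Let $\tilde Y$ be the vector $Y$ built with the twist $\tilde A=(1-\lambda)A+\lambda A_c$, and set
\[
W=\tilde Y+Z^\sharp+cV .
\]
At every boundary point $\tilde A=A_c$. Off the support of $\lambda$, inequality (\ref{key}) applies to $W$.

In the collar, write $\Err$ for any quantity bounded by $Cs_0(|\alpha|+|\xi|)+C'L^{-2}$. We have $\dd\leq|\xi|$. By (\ref{lip}) and (\ref{col1}), the quantities $\varpi$, $|\Phi||A-A_c|$ and $|\Phi||F_c|$ are $\Err$. On the support of the remainders of Lemma \ref{rem}, $|b|+\tau N^{1/2}\leq C(\varpi+s_0\dd)$. So $b$, $P$ and $\mathcal R$ are $\Err$ too. With (\ref{col2}) this gives
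\begin{equation}\label{dxi}
\hat\nabla\xi=\alpha+\Err
\end{equation}
for $r\geq\frac14$, and for all $r$ in the radial direction.

On the support of $\lambda$, rewrite (\ref{defPhi}) as
\[
\Psi=(1-\lambda)\big(\Phi+\eta(\Phi)\big)+\lambda\big(\Phi_c+\eta(\Phi_c)+\xi\big)
\]
and apply $\hat D$. Lemma \ref{rem} for $\Phi_c$ gives $\hat D(\Phi_c+\eta(\Phi_c))=O'(L^{-2})$. The terms in $d\lambda$ combine into $\gamma(d\lambda)(\eta(\Phi_c)-\eta(\Phi))=\Err$. Lemma \ref{rem} for $\Phi$ and (\ref{dxi}) then give $\gamma\cdot\alpha=\Err$.

With $B=A_c-A$, the curvature of $\tilde A$ is
\[
(1-\lambda)F+\lambda F_c+d\lambda\wedge B-\lambda(1-\lambda)B\wedge B .
\]
So the twist $\tilde A$ has $\tilde\beta=\alpha+\Err$, $\gamma\cdot\tilde\beta=\Err$ and $\tilde P=\Err$. Insert this in (\ref{id}) and add (\ref{any}). Together with (\ref{key}), we obtain on all of $\{\Phi\neq0\}$
\begin{equation}\label{divW}
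\Div W\geq\tfrac14|\alpha|^2+\tfrac14(R+12)|\Phi|^2-\mathbf 1_{\rm collar}\big(Cs_0|\xi|^2+C'L^{-4}\big).
\end{equation}

Finally let $\xi_*(y)=\sup_r|\xi(y,r)|$. Integrating the radial part of (\ref{dxi}) inwards from the boundary gives
\begin{equation}\label{rad}
\xi_*^2\leq C|\xi|^2_{r=\chi}+C\int_0^\chi|\alpha|^2dr+C'L^{-4}.
\end{equation}

\subsection{The flux}

Away from $U$ the boundary flux is $W\cdot\nu=-\frac12H|\Phi|^2\leq0$. Over $U$ we expand $\Phi=\Phi_c+\xi$ in (\ref{bdy}). Since $\Gamma\xi=\xi$ and the mean curvature is at least $2$,
\[
\langle\xi,\mathcal M\xi\rangle\leq-(1-CL^{-1/2})|\xi|^2 .
\]
Also $\mathcal M\Phi_c=O'(L^{-2})$ by (\ref{col1}) and (\ref{col2}). By the symmetry of $\mathcal M$, the cross terms contribute $\int O'(L^{-2})|\xi|$.

The main term lives on $r=1$, where the mean curvature is $3$:
\[
\int\langle\Phi_c,\mathcal M\Phi_c\rangle=\int\Big(2\langle\mathcal D\Phi_+,\Phi_-\rangle-3|\Phi_-|^2
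+\tfrac14\langle\Phi_c,\gamma_{ab}\gamma_\nu F_{c,ab}\Phi_c\rangle\Big).
\]
Where $L\zeta^2\geq2$, equation (\ref{twistor}) gives $\mathcal D\Phi_+=3\Phi_-$. The first two terms then equal $3K\ee^{-1}|du|^2$. The last equals $\frac18K\ee^{-1}f^{-1}\bar R+O(L^{-4})$, and
\[
f^{-1}\bar R=fR_h+4\Delta f-24|du|^2 .
\]
Where $L\zeta^2\leq2$, all these expressions are $O(\zeta^4L^{-2})=O(L^{-4})$. The area element is $\ee^3$ times that of $h$. So the terms in $|du|^2$ cancel, and
\[
\int\langle\Phi_c,\mathcal M\Phi_c\rangle=\frac K8\ee^2\int_UfR_h+O(L^{-1}).
\]

Next, $V\cdot\nu\leq|\xi|^2$. By (\ref{Znorm}), $|dZ^\sharp|\leq Cs_0(\varpi+\dd)$. Integrating along the segment from $\Phi_c$ to $\Phi$ gives
\[
|Z^\sharp(\Phi)-Z^\sharp(\Phi_c)|\leq Cs_0|\xi|^2+C'L^{-4}.
\]
At $\Phi_c$ and $r=1$ we have $N\geq\ee f$ and $1/s\leq CL$. So (\ref{vdef}) gives
\[
\ee^3|Z^\sharp(\Phi_c)|\leq\frac K{16}f|E|^2\log L+C'L^{-4}.
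\]
Adding these contributions, and using $c\leq\frac14$,
\begin{equation}\label{flux}
\int_{\partial\Sigma'}W\cdot\nu\leq\frac K8\ee^2\int_UfR_h+\frac K{16}\log L\int_Uf|E|^2
-\frac14\int_U|\xi|^2_{r=\chi}+C'L^{-1}.
\end{equation}

We now integrate (\ref{divW}). The divergence theorem applies because $|W|\leq C|\Phi|(|\nabla\Phi|+|\Phi|)$ and $\Phi\in H^1$. A cutoff at infinity costs nothing in the limit. A cutoff at $|\Phi|\sim\epsilon$ costs at most $C\int_{\epsilon<|\Phi|<2\epsilon}(|\nabla\Phi|^2+|\Phi|^2)$, which tends to zero. On the zero set $\alpha=0$ almost everywhere.

Outside the collar the right side of (\ref{divW}) is nonnegative. Inside it,
\[
|\Phi|^2=K\ee^rf+O(L^{-2}+\xi_*+\xi_*^2).
\]
Replace $H-3$ in (\ref{Rcol}) by its lower bound $L^{-2}\mu$. The resulting lower bound for $R+12$ has norm $O(L^{-2})$ in $L^1(dr)$. The volume element is $\ee^{3r}dr$ times that of $h$, up to $O_\Sigma(\delta)$. Hence
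\begin{align*}
\int_{\partial\Sigma'}W\cdot\nu\ \geq\ &\frac K8(\ee^2-1)\int_UfR_h+\frac K2L^{-2}\int_Uf\mu\\
&+\frac14\int_{\rm collar}|\alpha|^2-Cs_0\int_U\xi_*^2-C'L^{-1}.
\end{align*}
Compare this with (\ref{flux}). For small $s_0$, inequality (\ref{rad}) absorbs the term in $\xi_*^2$ into the terms in $|\alpha|^2$ and $|\xi|^2_{r=\chi}$. What remains is $K/2$ times (\ref{goal}). This proves (\ref{bound}).

\section{Examples}\label{s5}

We return to the original units.

\subsection{Bulks which saturate the bound}

Let $(U,h)$ be closed and oriented, and let $S$ be a smooth symmetric trace-free tensor on it. In the spirit of Bartnik's metrics with variable lapse \cite{Bar}, take on $U\times[\ell,z_1]$
\[
g=\frac{\ell^2}{z^2}\Big(\frac{dz^2}\Omega+h_z\Big),\qquad h_z=h\exp\big(-(z^2-\ell^2)S\big).
\]
The brane $z=\ell$ has metric $h$ and mean curvature $3\Omega^{1/2}/\ell$. The level sets have shape operator $\Omega^{1/2}(1+z^2S)/\ell$, so
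\begin{equation}\label{Rex}
\ell^2R+12=\mathcal I+12+3(z\partial_z-4)\Omega-z^4|S|^2\Omega,\qquad
\mathcal I=z^2\big(R_{h_z}-2\Omega^{1/2}\Delta_{h_z}\Omega^{-1/2}\big).
\end{equation}

Put $R_1=\langle S,\Ric_h\rangle-\Div\Div S$, so that $R_{h_z}=R_h+(z^2-\ell^2)R_1+O(z^4)$. Define
\[
\mathcal L=\tfrac12\big(R_1+\tfrac16\Delta R_h-|S|^2\big),\qquad
\Omega_0=1+\tfrac16z^2(R_h-\ell^2R_1)+\tfrac23\mathcal L\,z^4\log\tfrac1z .
\]
For $\Omega=\Omega_0$ the terms of orders $z^2$ and $z^4$ in (\ref{Rex}) cancel. The remainder is $O(z^5)$, uniformly for $\ell\leq z$.

We close the bulk by a horizon, taking
\[
\Omega=(1-2x^4+x^5)\,\Omega_0,\qquad x=z/z_1 .
\]
The first factor does not change $\mathcal I=O(z^2)$, and (\ref{Rex}) becomes $\ell^2R+12=x^5\big(3+O(z_1^2)\big)$. This is positive for a small $z_1$ independent of $\ell$. Since $\Omega$ has a simple zero at $z_1$, this end is a smooth totally geodesic boundary. The slice is therefore admissible, and on the brane $H=3/\ell+\ell\mu$ with
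\begin{equation}\label{muex}
\mu=\tfrac14R_h+\mathcal L\,\ell^2\log(1/\ell)+O(\ell^2).
\end{equation}

Integrating by parts, with $\Div\Ric_h^{\tf}=\frac16dR_h$, gives
\[
\int f\mathcal L=\frac18\int f|E|^2-\frac12\int f|S-S_f|^2,\qquad
S_f=\tfrac12\big(\Ric_h-f^{-1}\nabla^2f\big)^{\tf}.
\]
If $f>0$, the choice $S=S_f$ saturates (\ref{bound}) up to $O(\ell^2)$. If $f$ has zeros, we approximate $S_f$ by smooth tensors in $L^2(f)$. If $\bar U$ has a boundary, we first extend it to a closed manifold. In every case the coefficient of the logarithm is optimal, which completes the proof of Theorem \ref{main}.

\subsection{The low energy limit}

Keep $G$ fixed, and consider time-symmetric smooth data $(h,\rho)$ on a closed oriented brane slice. Then:

$\bullet$ If $R_h<16\pi G\rho$ at one point, no admissible bulk exists for small $\ell$.

$\bullet$ If $R_h>16\pi G\rho$ everywhere, an admissible bulk exists for all small $\ell$.

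\noindent The first statement is (\ref{phys}) with $f$ supported near that point. For the second, (\ref{muex}) gives a bulk whose mean curvature is strictly larger than $H_0$. Multiply its $\Omega$ by $1-j$, where $j=a(y)\ee^{-(z-\ell)/\delta}$ and $0<a<1$ is chosen so that $H=H_0$. This changes (\ref{Rex}) by $3z\Omega j/\delta+O(j)$. For small $\delta$ the change is positive away from the horizon, and near the horizon it is negligible against the strict inequality. So the four-dimensional Hamiltonian constraint, read as an inequality, is exactly what a regular bulk enforces as $\ell\to0$.

Time symmetry is not needed for the necessary condition. Suppose that the brane metric and $T_{\mu\nu}$ converge smoothly near a point as $\ell\to0$. Given a unit timelike vector there, choose a slice with this normal whose extrinsic curvature vanishes at the point. If a fixed piece of it lies in the boundary of an admissible slice for each $\ell$, then (\ref{phys}) gives $\varepsilon\geq0$ at the point in the limit. When this holds for all timelike vectors, {\it $G_{\mu\nu}-8\pi GT_{\mu\nu}$ obeys the weak energy condition}. Positivity of the local density (\ref{eps}) is thus a consequence of the bulk equations and needs no separate postulate.

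\subsection{The tidal charge}

The vacuum brane metric of \cite{DMPR} is
\[
ds^2=-\Big(1-\frac{2GM}r+\frac q{r^2}\Big)dt^2+\Big(1-\frac{2GM}r+\frac q{r^2}\Big)^{-1}dr^2+r^2d\omega^2 ,
\]
with $d\omega^2$ the unit round metric. Its static slices have $R_h=2q/r^4$, so a negative tidal charge $q$ is a negative Weyl energy.

Put $r_1=4\max(G|M|,|q|^{1/2})$. In units of $r_1$, the metrics of the shells $r_1\leq r\leq2r_1$ form a compact family. Suppose that such a shell lies in the boundary of an admissible slice. Theorem \ref{main}, with $\mu=0$ and a fixed $\zeta$, gives a universal constant $C$, which we have not evaluated, such that
\[
q\geq-C\ell^2\log(r_1/\ell)\qquad\text{whenever }r_1\geq C\ell .
\]
A negative tidal charge comparable to $(GM)^2$ is therefore excluded for black holes much larger than $\ell$, whatever the symmetry, topology or matter content of the admissible bulk.

\end{document}
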